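# B anomalies at one loop with symmetry-protected electroweak precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Top-quark loops can turn flavour-conserving new physics into a $b\to s\ell\ell$ amplitude, but they usually shift the leptonic $Z$ couplings as well. Alasfar, Azatov, de Blas, Paul and Valli removed this shift by cancelling it against an independent tree-level term. We show that no such cancellation is needed. A resummed sum rule singles out one third-family direction in the Standard Model Effective Field Theory (SMEFT) that generates $b\to s\ell\ell$ and leaves the $Z$ couplings unchanged: the third-family baryon current. A Ward identity maintains this protection to all orders in the Yukawa and strong couplings, up to terms of order $|V_{cb}|^2$. In a renormalizable model that gauges this current, we compute the finite one-loop amplitude. It is lepton universal and vector-like, and anomaly cancellation makes $C_9$ negative, as present data prefer. We give benchmarks with $C_9$ between $-0.5$ and $-0.9$, one of them with a multi-TeV mediator.

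## 1 Introduction

LEP and SLC determined the couplings of the $Z$ boson to electrons to a few parts in $10^4$. At this precision, electroweak precision observables (EWPO) constrain loop effects of new physics (NP), and they have shaped the interpretation of the anomalies in $b\to s\ell\ell$ decays.

These anomalies have changed character. The ratios $R_{K^{(*)}}$ now agree with the Standard Model (SM) [1], while branching fractions and angular observables still prefer a negative, lepton-universal shift of $C_9$ of order one [2]. Hadronic effects can imitate this shift, and a data-driven treatment of them remains compatible with the SM [3]. Recent $Z'$ explanations put in a $b$–$s$ mixing angle at tree level and fit it to the data [2,4,5].

A more economical proposal [6–9] has two requirements:

*i)* the NP amplitude arises at one loop;

*ii)* all quark flavour violation is controlled by the SM Yukawa matrices, as in Minimal Flavour Violation (MFV) [10].

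Its original form couples leptons to $t_R$ and conflicts with $Z$-pole data [9]. Ref. [11] resolved the conflict by adding a Higgs–lepton operator whose tree-level effect cancels the top loop. The required coefficient depends on the logarithm of the NP scale. In the models of ref. [11] it comes from additional singlet and triplet leptons, whose couplings must be adjusted against each other and against the $Z'$ or leptoquark sector. Those models also violate lepton universality by design.

In this work we meet *i)* and *ii)* without these adjustments, and for the anomaly as it stands today. We obtain three results.

- A sum rule, eq. (9), relates $C_{9,10}$ to the $Z$ couplings, with all leading top-Yukawa logarithms resummed.
- Exactly one third-family quark current leaves the $Z$ couplings unchanged for every NP scale. Its protection holds to all orders in the Yukawa, strong and Higgs couplings, up to $O(|V_{cb}|^2)$.
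- Gauging this current gives a finite, gauge-independent one-loop amplitude, eqs. (14)–(16), with $C_9^e=C_9^\mu<0$ and $C_{10}=0$.

Several ingredients have precedents. Coy et al. [12] studied single operators with quark doublets and found that the running of the down-quark Yukawa matrix dominates their one-loop effect; see also [13]. Their third-family solutions remain limited by $Z$-pole data. The vanishing of the vector top-current correlator at zero momentum is standard, and was recently used for the $T$ parameter [14]. The gauge charges $3B_3-L$ are those of ref. [4]. Light third-family gauge bosons with CKM mixing from the up sector appear in [15,16], and ref. [16] gives the leading logarithm of the induced $b$–$s$ coupling in a leptophobic model. To our knowledge, the three results above have not been obtained before.

Section 2 introduces the operators, and section 3 sets out our approximations. Section 4 derives the sum rule and the protected direction. Section 5 gives UV models and their constraints, and section 6 summarizes. The loop calculation is in appendix A.

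## 2 Theoretical preamble

We write $\mathcal L_Y=-\bar QY_u\tilde Hu-\bar QY_dHd+\text{h.c.}$ and $v=246$ GeV. Let $j_\mu$ be either lepton current, $\bar L_\ell\gamma_\mu L_\ell$ or $\bar e_\ell\gamma_\mu e_\ell$. For each of them we consider

$$
\mathcal L\supset j_\mu\left[\bar Q\gamma^\mu C_QQ+\bar u\gamma^\mu C_uu+\bar d\gamma^\mu C_dd+C_H\,H^\dagger i\overleftrightarrow D^\mu H\right].\tag{1}
$$

For left-handed leptons we add the two $SU(2)_L$-triplet operators, with coefficients $C_Q'$ and $C_H'$. All coefficients have dimension $(\text{mass})^{-2}$.

At the NP scale $\Lambda$ the coefficients conserve flavour. As in ref. [11], doublet operators are diagonal in the basis where $Y_d$ is diagonal:

$$
C_Q=\mathrm{diag}(c_1,c_2,c_3),\qquad (C_u)_{33}=c_t,\qquad (C_d)_{33}=c_b,\qquad C_H=c_H .
$$

The matrices $C_{u,d}$ are diagonal in the respective mass bases, and primes denote the triplet analogues. There is thus no tree-level $b\to s$ transition. The solution of ref. [11] uses $c_t$ and $c_H$.

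Let a dot denote $16\pi^2\,d/d\ln\mu$, and define

$$
D=C_QY_u-Y_uC_u+C_HY_u,\qquad D'=(C_Q'-C_H')\,Y_u .
$$

The top-Yukawa terms of the one-loop renormalization group equations (RGE) [17] are then

$$
\begin{aligned}
\dot C_Q&=\tfrac12(DY_u^\dagger+Y_uD^\dagger), & \dot C_H&=6\,\mathrm{Re\,Tr}(DY_u^\dagger), & \dot C_u&=-(Y_u^\dagger D+D^\dagger Y_u),\\
\dot C_Q'&=\tfrac12(D'Y_u^\dagger+Y_uD'^\dagger), & \dot C_H'&=-6\,\mathrm{Re\,Tr}(D'Y_u^\dagger). &&
\end{aligned}\tag{2}
$$

We also need $\dot Y_d=-\frac32Y_uY_u^\dagger Y_d+(\text{flavour-blind terms})$.

At the weak scale, let $C_{sb}$ be the $s$–$b$ entry of $C_Q$ in the down-quark mass basis, and let $\theta=V_{ts}^*V_{tb}$. The NP contributions to the weak Hamiltonian and to the $Z$ vertices are

$$
C_9-C_{10}=\frac{2\pi v^2}{\alpha}\,\frac{(C_{sb}+C_{sb}')_L}{\theta},\qquad
C_9+C_{10}=\frac{2\pi v^2}{\alpha}\,\frac{(C_{sb})_R}{\theta},\tag{3}
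$$

$$
\delta g_L=-\frac{v^2}2(C_H+C_H')_L,\qquad
\delta g_\nu=-\frac{v^2}2(C_H-C_H')_L,\qquad
\delta g_R=-\frac{v^2}2(C_H)_R .\tag{4}
$$

The subscripts $L,R$ identify the lepton current. The leptonic $W$ vertex is fixed by $\delta g_\nu-\delta g_L$.

## 3 Analysis strategy

Our analysis is analytic, and we perform no fit. We work to first order in the Wilson coefficients. Unless stated otherwise, we keep first order in $\theta$ and neglect $m_s/m_b$, the lighter Yukawa couplings and electroweak gauge loops.

We call a set of coefficients *protected* if $\delta g_L=\delta g_\nu=\delta g_R=0$ for every $\Lambda$ in some interval. This separates a symmetry from a cancellation, which works only at one value of $\Lambda$.

All scale dependence enters through

$$
I=\frac1{16\pi^2}\int_\mu^\Lambda y_t^2\,d\ln\mu',\qquad J_n=\frac{1-e^{-nI}}n .
$$

With $\dot{(y_t^2)}=y_t^2(9y_t^2-16g_s^2)$ and $\dot{(g_s^2)}=-14g_s^4$, direct integration gives

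$$
e^{-9I}=1-\frac{9y_t^2(\mu)}{2g_s^2(\mu)}\left(1-r^{-1/7}\right),\qquad
r=1+\frac{14g_s^2(\mu)}{16\pi^2}\ln\frac\Lambda\mu,\tag{5}
$$

and $y_t^2(\Lambda)=y_t^2(\mu)\,r^{-8/7}e^{9I}$.

For numerical values we use $\mu=m_t=162.5$ GeV, $y_t^2(m_t)=0.87$, $g_s^2(m_t)=1.36$ and $\alpha=1/133$. Then $2\pi v^2/\alpha=50.7\ \mathrm{TeV}^2$. We expect the omitted higher orders to change loop factors by about 10%.

## 4 Results from the SMEFT

### 4.1 A sum rule for electroweak and $b\to s\ell\ell$ data

In our approximation $Y_u$ has rank one. Its direction $e_t$ in doublet flavour space does not run. We restrict to the second and third families, call the orthogonal direction $e_c$, and choose phases so that $\theta$ is real. The down-quark mass eigenstates are then

$$
e_b=e_t-\theta e_c,\qquad e_s=e_c+\theta e_t .
$$

The RGE of $Y_d$ rescales its $e_t$ component relative to its $e_c$ component. Hence $\dot\theta=\frac32y_t^2\theta$ and $\theta(\Lambda)=\theta(\mu)\,e^{3I/2}$.

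In the basis $(e_c,e_t)$, the boundary conditions for $C_Q$ are

$$
C_{tt}=c_3,\qquad C_{cc}=c_2,\qquad C_{ct}=-\theta(\Lambda)(c_3-c_2).
$$

Define $\Delta(\mu)=C_{tt}-(C_u)_{33}+C_H$. Equation (2) becomes

$$
\dot C_{tt}=y_t^2\Delta,\quad (\dot C_u)_{33}=-2y_t^2\Delta,\quad \dot C_H=6y_t^2\Delta,\quad
\dot C_{ct}=\tfrac12y_t^2C_{ct},\quad \dot C_{cc}=0 .\tag{6}
$$

It follows that $\dot\Delta=9y_t^2\Delta$. Therefore $\Delta(\mu)=\Delta_0e^{-9I}$, with $\Delta_0=c_3-c_t+c_H$. Integrating the other equations gives

$$
C_{tt}(\mu)=c_3-J_9\Delta_0,\qquad C_{ct}(\mu)=-\theta(\mu)\,e^{I}(c_3-c_2).
$$

The entry relevant for $B$ decays is $C_{sb}=e_s^\dagger C_Qe_b=C_{ct}+\theta(C_{tt}-C_{cc})$, so that

$$
C_H(\mu)=c_H-6J_9\Delta_0,\qquad
\frac{C_{sb}}\theta=-J_9\Delta_0-(e^I-1)(c_3-c_2).\tag{7}
$$

For the triplets, $\Delta'=C_{tt}'-C_H'$ obeys $\dot\Delta'=7y_t^2\Delta'$. With $\Delta_0'=c_3'-c_H'$, the same steps give

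$$
C_H'(\mu)=c_H'+6J_7\Delta_0',\qquad
\frac{C_{sb}'}\theta=-J_7\Delta_0'-(e^I-1)(c_3'-c_2').\tag{8}
$$

At first order in $I$, the terms in $c_t$, $c_H$ and $c_H'$ reproduce the matching conditions of ref. [11]. The resummation parallels the one known for axion couplings [18].

We now eliminate $\Delta_0$ and $\Delta_0'$ using eqs. (3) and (4):

$$
\boxed{\begin{aligned}
C_9-C_{10}&=-\frac{2\pi}{3\alpha}\left(\delta g_\nu-\delta g_\nu^{\rm tree}\right)-\frac{2\pi v^2}\alpha\,(e^I-1)\,a_L,\\
C_9+C_{10}&=-\frac{2\pi}{3\alpha}\left(\delta g_R-\delta g_R^{\rm tree}\right)-\frac{2\pi v^2}\alpha\,(e^I-1)\,a_R .
\end{aligned}}\tag{9}
$$

Here $\delta g^{\rm tree}$ is eq. (4) evaluated with $c_H$ and $c_H'$, while

$$
a_L=(c_3+c_3'-c_2-c_2')_L,\qquad a_R=(c_3-c_2)_R .
$$

The operators that ref. [11] uses for the anomaly have $a_L=a_R=0$. In that class, $C_9=-1$ and $C_{10}=0$ force

$$
\delta g_R-\delta g_R^{\rm tree}=\frac{3\alpha}{2\pi}=3.6\times10^{-3},
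$$

whatever the value of $\Lambda$. For electrons, $\delta g_R$ is measured to about $3\times10^{-4}$ [19]. A cancellation by an order of magnitude is therefore unavoidable in that class. It requires $c_H\simeq-6J_9c_t/(1-6J_9)$, which is the resummed form of the correlation found in ref. [11]. The last terms of eq. (9) offer the only alternative.

### 4.2 A minimal EFT picture

**Uniqueness.** By eq. (4), protection means $C_H(\mu)=C_H'(\mu)=0$ on an interval of $I$. Since $J_9$ and $J_7$ are not constant, eqs. (7) and (8) show that this holds if and only if $c_H=c_H'=\Delta_0=\Delta_0'=0$. Equivalently,

$$
c_H=c_H'=c_3'=0,\qquad c_3=c_t .
$$

The bottom-Yukawa term of $\dot C_H$ is $-6y_b^2(c_3-c_b-c_H)$ [17], and it vanishes only if $c_b=c_3$. The light-family coefficients are unconstrained at this order, which accounts for the second-family solution of ref. [12].

If NP couples only to third-family quarks, a single protected operator remains for each lepton current:

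$$
\mathcal L=a\,j_\mu J_3^\mu,\qquad
J_3^\mu=\bar Q_3\gamma^\mu Q_3+\bar t_R\gamma^\mu t_R+\bar b_R\gamma^\mu b_R .\tag{10}
$$

The current $J_3$ is that of $3B_3$, where $B_3$ is third-family baryon number. It does generate the desired transition. For a common coefficient $a$ of all lepton currents, eq. (9) gives

$$
C_9^e=C_9^\mu=-\frac{2\pi v^2}\alpha\,(e^I-1)\,a,\qquad C_{10}=0 .\tag{11}
$$

**Protection to all orders.** Treat the electroweak gauge bosons as external fields, and allow any number of Yukawa, gluon and Higgs-quartic loops. At first order in $a$, the lepton current acts as an external vector field $A_\mu=a\,j_\mu$ coupled to $J_3^\mu$. The $Z$-vertex correction is determined by the $A$–$Z$ term of the effective action.

First set to zero the entries of $Y_u$ that connect the third family to the other two. The matrix $Y_d$ has no such entries at $\Lambda$. The phase rotation generated by $J_3$ is then a symmetry. It is vector-like, so it has no QCD anomaly. It acts trivially on $H$, so the vacuum preserves it.

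The bosonic effective action is therefore invariant, at quadratic order in the fields, under $A_\mu\to A_\mu+\partial_\mu\omega$ with $H$ fixed. The electroweak anomaly involves two further gauge fields and does not enter here. This invariance forbids $A^\mu H^\dagger i\overleftrightarrow D_\mu H$, and with it both $A^\mu Z_\mu$ mass mixing and mixing with the neutral Goldstone boson. Only a kinetic mixing, $\partial_{[\mu}A_{\nu]}\,\Pi(\partial^2)\,Z^{\mu\nu}$, is allowed.

Now restore the omitted Yukawa entries. They are $O(|V_{cb}|)$ and can be treated as spurions of charge $\pm1$. The $A$–$Z$ amplitude is neutral, so it contains at least two of them. The $b\to s$ amplitude carries one unit of charge and needs only one. Thus, at every loop order, the mass mixing is $O(|V_{cb}|^2)$, while $b\to s\ell\ell$ retains the CKM scaling of the SM. The argument covers finite terms as well as logarithms.

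**Residual effects.** The diagonal equations in (6) hold without expanding in $\theta$, and now $\Delta_0=-a(1-|V_{tb}|^2)$. At equal $C_9$, the Yukawa-induced $Z$ shift is therefore smaller than for a $t_R$ coupling by

$$
|V_{td}|^2+|V_{ts}|^2\simeq1.8\times10^{-3}.
$$

Kinetic mixing gives the hypercharge term $\dot C_H=\frac43g'^2a$ [17]. Its relative size is $2g'^2/(9y_t^2)\simeq0.036$. For $C_9=-1$ the total shift is $|\delta g|\simeq1.3\times10^{-4}$, below the experimental error. It replaces the value $3.6\times10^{-3}$ that had to be cancelled.

**The cost.** Equation (10) contains a tree-level $b\bar b\ell\ell$ interaction. For $\Lambda=2$ TeV, $C_9=-1$ needs $a\simeq1.6\ \mathrm{TeV}^{-2}$. High-mass Drell–Yan data limit such contact terms to a few tenths of a $\mathrm{TeV}^{-2}$ or less [4,20]. A UV model must therefore have either a mediator too light to act as a contact term at the LHC, or a larger loop factor. We construct both.

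## 5 Directions for UV models

### 5.1 $Z'$ with vector-like partners

We extend the SM as follows.

- A gauge boson $X$ couples with strength $g_X$ to $3B_3-L$. Third-family quarks have charge $+1$ and all leptons have charge $-1$. The Higgs doublet is neutral.
- Three right-handed neutrinos complete the anomaly cancellation. The $SU(2)_L^2\,U(1)_X$ anomaly fixes a family-universal lepton charge to be $-1$.
- A singlet scalar $S$ of charge $+1$ gives $M_X^2=2g_X^2\langle S\rangle^2$.
- Two $X$-neutral vector-like quarks $U_i\sim(\mathbf 3,\mathbf 1,2/3)$ form a doublet of the $U(2)$ flavour symmetry of $Q_{1,2}$.

Apart from the light-family and lepton Yukawa couplings,

$$
-\mathcal L=y_t\bar Q_3\tilde Ht_R+y_b\bar Q_3Hb_R+\lambda\,\bar Q_i\tilde HU_{iR}+M\,\bar U_{iL}U_{iR}+\eta_i\,S^\dagger\bar U_{iL}t_R+\text{h.c.}\tag{12}
$$

Gauge invariance makes $Y_d$ block diagonal. It thus enforces both the boundary condition of section 2 and the equality $c_3=c_t=c_b$. Integrating out $U_i$ generates the third-family CKM mixing:

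$$
(V_{td}^*,V_{ts}^*)\big|_{\rm tree}=(\theta_1,\theta_2),\qquad \theta_i=-\frac{\lambda\,\eta_i\langle S\rangle}{y_tM}.\tag{13}
$$

The only spurion linking the third family to the others is $\eta_i$, and eq. (13) identifies its direction with that of the CKM entries. This is how requirement *ii)* is met. Since $H$ is neutral, the argument of section 4.2 applies, and $X$–$Z$ mass mixing starts at order $|\eta|^2\langle S\rangle^2/M^2$.

The coupling $X_\mu\bar s_L\gamma^\mu b_L$ vanishes at tree level. We write its coefficient as $-g_X\kappa\,V_{ts}^*V_{tb}$. Appendix A gives, at one loop,

$$
\kappa=\frac{y_t^2}{32\pi^2}\,F,\qquad
F=\int_0^\infty\!du\,\frac{M^2\,u\,(u-2M_W^2)}{(u+M^2)(u+m_t^2)^2(u+M_W^2)} .\tag{14}
$$

For $M\gg m_t$ and $x=m_t^2/M_W^2$,

$$
F=\ln\frac{M^2}{m_t^2}-\frac{x+2}{x-1}+\frac{3\ln x}{(x-1)^2}\simeq\ln\frac{M^2}{m_t^2}-1.53 .\tag{15}
$$

The logarithm agrees with eq. (11) for $\Lambda=M$, which checks the RGE solution independently. Its magnitude also agrees with ref. [16]. Resumming it gives

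$$
\kappa\simeq e^I-1-1.53\,\frac{y_t^2(m_t)}{32\pi^2}.
$$

Exchange of $X$ then yields

$$
\boxed{C_9^e=C_9^\mu=-\frac{2\pi v^2}\alpha\,\frac{\kappa\,g_X^2}{M_X^2-q^2},\qquad C_{10}=0 .}\tag{16}
$$

No sign or phase can be adjusted here. The phase of $\eta_2$ is absorbed in $V_{ts}$, the loop has $\kappa>0$, and anomaly cancellation makes the quark and lepton charges opposite. The model therefore predicts $C_9<0$ for $M_X>m_B$.

The same exchange shifts the vector coupling in neutrino–electron scattering by $\delta g_V^{\nu e}=v^2g_X^2/M_X^2$. This gives the testable relation

$$
C_9(q^2=0)=-\frac{2\pi}\alpha\,\kappa\;\delta g_V^{\nu e}.\tag{17}
$$

For $M=50$ TeV, eq. (5) gives $I=0.026$, so $\kappa=0.022$ and $C_9\simeq-18\,\delta g_V^{\nu e}$.

### 5.2 Two-doublet scenarios

The loop can be enlarged without giving up MFV or the protection. Add an $X$-neutral doublet $H'$ with mass $M_H$ and no vacuum value. Let its couplings be aligned with those of $H$ [21]: $\varsigma_u$ times the couplings $y_t$ and $\lambda$, and $\varsigma_d$ times $Y_d$, with $\varsigma_{u,d}$ real. For $M_H\gg m_t$, appendix A gives

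$$
F\to F+\left(2\varsigma_u\varsigma_d-\varsigma_u^2\right)\frac{M^2}{M^2-M_H^2}\ln\frac{M^2}{M_H^2}.\tag{18}
$$

**Type I.** A $Z_2$ symmetry enforces $\varsigma_u=\varsigma_d=\varsigma$. The new term is positive, so $C_9<0$ remains a prediction. Above $M_H$ only one combination of doublets couples to quarks, and eq. (5) applies with $y_t^2\to(1+\varsigma^2)y_t^2$. For $\varsigma=1$, $M_H=2$ TeV and $M=50$ TeV we find $I=0.0125+0.0286$ and $\kappa=0.038$.

**Large $\varsigma_d$.** The term $\varsigma_u\varsigma_d$ is a chirally enhanced correction to the $\bar s_Lb_R$ mass, like those familiar at large $\tan\beta$ [10]. It can be of order one while all couplings remain perturbative.

Let $\kappa_0=y_t^2F/(32\pi^2)$, with $\varsigma_d$ normalized to the physical bottom Yukawa coupling. The loop rotates $b_L$ towards the top direction by $\kappa_0\theta_2$. The $X$ coupling is then $-g_X\kappa_0\theta_2$, and the measured CKM element is $V_{ts}^*=(1-\kappa_0)\theta_2$. Hence

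$$
\kappa=\frac{\kappa_0}{1-\kappa_0}.
$$

The sign of $C_9$ now depends on that of $\varsigma_u\varsigma_d$.

For $M_H=10$ TeV, $M=150$ TeV, $\varsigma_u=0.5$ and $\varsigma_d=30$, the $H'$ coupling to $b_R$ is about $0.4$. Taking $y_t^2\simeq0.6$ between the two scales gives $\kappa_0\simeq1/3$ and $\kappa\simeq0.5$. The $b$–$s$ mixing angle that is a free parameter in refs. [2,4,5] is here generated at one loop, with magnitude $\kappa|V_{ts}|$.

### 5.3 Benchmarks and constraints

Exchange of $X$ also contributes to $B_s$ and $D$ mixing. Up to QCD running,

$$
\frac{\delta\Delta M_s}{\Delta M_s}\simeq\frac{2\pi^2\kappa^2}{G_F^2M_W^2S_0}\,\frac{g_X^2}{M_X^2},\qquad
|\mathrm{Im}\,C_D|\simeq\frac{g_X^2}{2M_X^2}\,(1+\kappa)^4\,|V_{ub}V_{cb}|^2\sin2\gamma .\tag{19}
$$

Here $S_0\simeq2.31$ is the SM box function and $C_D$ multiplies $(\bar u_L\gamma_\mu c_L)^2$. Table 1 evaluates eqs. (13), (16), (17) and (19) at three points.

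| | A: one doublet | B: type I | C: large $\varsigma_d$ |
|---|---|---|---|
| $M$ [TeV] | 50 | 50 | 150 |
| $\lambda\lvert\eta\rvert$ | 1.6 | 1.8 | 1.5 |
| $M_X$ | 13 GeV | 13 GeV | 4 TeV |
| $g_X$ | 0.0087 | 0.0087 | 0.57 |
| $\kappa$ | 0.022 | 0.038 | 0.5 |
| $C_9(0)$ | $-0.50$ | $-0.86$ | $-0.52$ |
| $\delta g_V^{\nu e}$ | 0.027 | 0.027 | 0.001 |
| $\delta\Delta M_s/\Delta M_s$ from $X$ | $<1\%$ | $<1\%$ | $5\%$ |
| $\lvert\mathrm{Im}\,C_D\rvert$ [$10^{-8}\,\mathrm{TeV}^{-2}$] | 0.45 | 0.5 | 0.1 |

*Table 1: Benchmarks. The scalar sectors of B and C are those of section 5.2.*

The world average $g_V^{\nu e}=-0.040\pm0.015$ coincides with the SM value [22], so A and B lie $1.8\sigma$ from it. All three points respect the bound on $|\mathrm{Im}\,C_D|$, which is of order $10^{-8}\ \mathrm{TeV}^{-2}$ [23].

We take the kinetic mixing of $X$ with hypercharge to have its radiative size,

$$
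\epsilon\simeq\frac{32}{3}\,\frac{g_Xg'}{16\pi^2}\ln\frac{M}{m_t}.
$$

It induces $|\delta g|\sim g_X\epsilon\,(s_Wc_W/g_2)\,M_Z^2/|M_X^2-M_Z^2|$, where $g_2$ is the $SU(2)_L$ coupling. This is of order $10^{-5}$ at all three points.

**Heavy mediator.** Point C has $M_X/g_X=7$ TeV, which satisfies the LEP-2 limits on vector four-lepton interactions [24]. Its $b\bar b\ell\ell$ coefficient, $0.02\ \mathrm{TeV}^{-2}$, is below the Drell–Yan limits. Its shift of $\Delta M_s$ is comparable to the uncertainty of the SM prediction. The charged scalar shifts $C_7$ by about $\varsigma_u\varsigma_d\,(m_t^2/3M_H^2)\ln(M_H^2/m_t^2)\simeq0.01$.

**Light mediator.** Points A and B must also evade dimuon resonance searches, which reach $\epsilon^2\sim10^{-6}$ for a dark photon of this mass [25]. As in other light-$Z'$ models [26], this calls for an invisible width. We add a vector-like SM singlet of mass $5.4$ GeV, too heavy to be pair-produced in $\Upsilon(1S\text{–}4S)$ decays. We take its coupling to $X$ to be $1$, which is perturbative but corresponds to a charge of order 100. Then $\mathrm{Br}(X\to\mu\mu)\simeq10^{-4}$.

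The $b$-quark parton density does not exceed those of the lighter quarks. The five flavours have $\sum Q_q^2=11/9$, and a dark photon has a dimuon branching fraction of about $0.15$. The signal is therefore at most that of a dark photon with

$$
\epsilon^2\simeq\frac{9g_X^2}{11e^2}\,\frac{\mathrm{Br}(X\to\mu\mu)}{0.15}\simeq4\times10^{-7}.
$$

The electron coupling, $g_X/e\simeq0.03$, is close to the sensitivity of single-photon searches at $e^+e^-$ colliders [27]. We have not recast those searches, so A and B remain subject to that test. Point C does not depend on it. Neutrino masses and cosmology are outside our scope.

## 6 Summary

One-loop MFV explanations of the $b\to s\ell\ell$ anomalies can respect EWPO without a cancellation. The sum rule (9) shows that the cancellation of ref. [11] is unavoidable for the operators used there, and it identifies the alternative. Among third-family currents, only baryon number leaves the $Z$ couplings unchanged for every NP scale. Its protection holds to all orders in the Yukawa, strong and Higgs couplings, up to $O(|V_{cb}|^2)$. Including hypercharge effects, the $Z$ shift at fixed $C_9$ is almost thirty times smaller than for a $t_R$ coupling.

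Gauging $3B_3-L$ enforces this structure and makes the amplitude finite and calculable. With the SM Higgs sector or a type-I second doublet, the model predicts a negative, lepton-universal $C_9$.

The size of the effect is limited. With SM loops alone, neutrino–electron scattering restricts our benchmark to $C_9\simeq-0.5$, and the mediator must be light. A type-I doublet raises this to about $-0.9$. An aligned doublet allows $C_9\simeq-0.5$ with a 4 TeV mediator. The next steps are a global fit and a recast of direct searches. Improved measurements of neutrino–electron scattering and of CP violation in $D$ mixing would test the light-mediator case directly.

## A The one-loop $b\to sX$ vertex

We work to first order in $\theta_2$ and neglect $v^2/M^2$, the light Yukawa couplings, and external momenta squared relative to $M_W^2$.

Take $X_\mu$ to be constant. Neutral fields then carry momentum $p$, and fields of unit charge carry $P=p+g_XX$. To first order in momenta and in $m_b$, the $b\to s$ self-energy adds to the Lagrangian

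$$
\Gamma=\bar s_L\,(A\,\slashed P+B\,\slashed p)\,b_L+C\,m_b\,\bar s_Lb_R .
$$

A redefinition of $b_L$ replaces $m_bb_R$ by $\slashed Pb_L$. A redefinition of $s_L$ then removes all $\slashed p$ terms. What remains is the physical coupling

$$
g_X\,(A+C)\;\bar s_L\slashed Xb_L .
$$

The down sector is flavour diagonal at tree level, so only $W$ and charged-Goldstone loops contribute. The required Goldstone vertices and mass insertions are

$$
\mathcal L\supset\phi^-\!\left(y_t\bar b_Lt_R+\lambda\,\bar s_LU_{2R}\right)-y_b\,\phi^+\bar t_Lb_R-\eta_2\langle S\rangle\,\bar U_{2L}t_R-\frac{\lambda v}{\sqrt2}\,\bar u_{2L}U_{2R}+\text{h.c.},
$$

where $u_{2L}$ is the $SU(2)_L$ partner of $s_L$. The internal fermion line is $t\to U_2$ in the Goldstone diagram and $t\to U_2\to u_{2L}$ in the $W$ diagram.

In $R_\xi$ gauge, define

$$
D_t=(k+P)^2-m_t^2,\quad D_U=(k+p)^2-M^2,\quad D_W=k^2-M_W^2,\quad D_\xi=k^2-\xi M_W^2,
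$$

and $\int_k=\int d^4k/(2\pi)^4$. We use

$$
\lambda\eta_2\langle S\rangle=-\theta_2y_tM,\qquad y_bm_t=y_tm_b,\qquad g_2^2m_t^2/2=y_t^2M_W^2 .
$$

With $N=\theta_2y_t^2M^2$, the two diagrams are

$$
i\Gamma_\phi=-N\int_k\frac{(\slashed k+\slashed P)P_L-m_bP_R}{D_UD_tD_\xi},
$$

$$
i\Gamma_W=NM_W^2\int_k\frac{\gamma^\mu(\slashed k+\slashed p)\gamma^\nu P_L}{(k+p)^2D_UD_tD_W}\left[g_{\mu\nu}-(1-\xi)\frac{k_\mu k_\nu}{D_\xi}\right].
$$

Both converge. To extract $A$ and $C$, set $p=0$, expand $1/D_t$ to first order in $P$, and average $\slashed k\,(k\cdot P)\to k^2\slashed P/4$. With all denominators now at zero external momentum,

$$
iA_\phi=-N\int_k\frac{1-k^2/(2D_t)}{D_UD_tD_\xi},\qquad
iC_\phi=N\int_k\frac1{D_UD_tD_\xi},
$$

$$
iA_W=N\int_k\frac{M_W^2\left[2+(1-\xi)k^2/D_\xi\right]}{2D_UD_t^2D_W}.
$$

The identity $(1-\xi)M_W^2/(D_WD_\xi)=1/D_W-1/D_\xi$ shows that $\xi$ cancels in the sum:

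$$
i(A+C)=N\int_k\frac{k^2+2M_W^2}{2D_UD_t^2D_W}.
$$

After the Wick rotation $k^2=-u$, with $\int_k\to\frac{i}{16\pi^2}\int u\,du$, this becomes $A+C=-\theta_2y_t^2F/(32\pi^2)$. This is eq. (14).

For eq. (15), put $w=M_W^2$, $t=m_t^2$ and $\rho=3w^2/(t-w)^2$. Then

$$
\frac{u(u-2w)}{(u+t)^2(u+w)}=\frac\rho{u+w}+\frac{1-\rho}{u+t}-\frac{t(t+2w)}{(t-w)(u+t)^2}.
$$

Integrating against $M^2/(u+M^2)$ for $M^2\gg t$ gives $\ln(M^2/t)+\rho\ln(t/w)-(t+2w)/(t-w)$, as stated.

The charged component of $H'$ contributes like the Goldstone boson, with $\xi M_W^2\to M_H^2$, $A_\phi\to\varsigma_u^2A_\phi$ and $C_\phi\to\varsigma_u\varsigma_dC_\phi$. It adds to $F$ the term

$$
\int_0^\infty\!du\,\frac{M^2\,u\left[\,2(\varsigma_u\varsigma_d-\varsigma_u^2)(u+m_t^2)+\varsigma_u^2\,u\,\right]}{(u+M^2)(u+m_t^2)^2(u+M_H^2)} .
$$

This is positive for $\varsigma_u=\varsigma_d$, and it reduces to eq. (18) for $M_H\gg m_t$.
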